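# Long-time asymptotics of the Sawada–Kotera equation in the transition region

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zhu conjectured that generic solitonless solutions of the Sawada–Kotera (SK) equation develop a collisionless shock between the self-similar and dispersive regions. We prove that this shock exists and compute it. Put $x_c=(5t)^{1/5}(\frac14\ln t)^{4/5}$. For $t^{1/5}\ll x\le(1-\delta)x_c$ the solution is asymptotic to the non-oscillating ramp $-\frac16\sqrt{x/(5t)}$. For $(1+\delta)x_c\le x\le Mx_c$ it is asymptotic to a modulated cnoidal wave with amplitude of order $(\ln t/t)^{2/5}$. The modulus and phase are explicit, and they depend on the initial data through a single Wronskian. The proof is a steepest descent analysis of a $3\times3$ Riemann–Hilbert problem, with a $g$-function on a three-sheeted curve of genus two.

## 1. Introduction

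The SK equation [14, 4]
$$u_t+u_{xxxxx}+30(uu_{xxx}+u_xu_{xx})+180u^2u_x=0\tag{1.1}$$
is the compatibility condition of
$$\psi_{xxx}+6u\psi_x=\lambda\psi,\qquad \psi_t=(9\lambda-18u_x)\psi_{xx}+(6u_{xx}-36u^2)\psi_x+36\lambda u\psi.\tag{1.2}$$
Scattering theory for third-order operators goes back to Kaup [13], Deift, Tomei and Trubowitz [8], and Beals, Deift and Tomei [2]. Charlier and Lenells [5] gave it a $3\times3$ Riemann–Hilbert (RH) form to which the Deift–Zhou method [10] applies [6].

Wang and Zhu [15] used this framework for (1.1). They found oscillations of size $t^{-1/2}$ for $x/t\ge1/M$ and rapid decay for $x/t\le-1/M$. Through the Miura map they also gave a Painlevé formula for $|x|\le Mt^{1/5}$. For generic data the reflection coefficients have modulus one at the origin. Their main theorem therefore lists a transition region, Sector III, but gives no formula there. They conjecture that it is a collisionless shock region [15, Theorem 2.13 and Remark 2.14]. Huang and Tian [12] have since added discrete spectrum, and they too leave out the range $M(5t)^{1/5}<x<t/M$.

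For the KdV equation, the collisionless shock was found by Ablowitz and Segur [1] and analysed with a $g$-function by Deift, Venakides and Zhou [9]. A recent $2\times2$ example is [11]. From [9] we take the idea of opening a band to balance the large quantity $-\ln(1-|r|^2)$, where $r$ is the reflection coefficient.

This paper computes the solution in Sector III under the spectral assumptions of [15]. The sector splits at an explicit curve $x=x_c(t)$ into a ramp and a shock. Two steps are specific to the SK equation.

- The $g$-function lives on the genus two curve $\sigma^3-3\sigma=z+\beta^2/z$. This curve covers an elliptic curve, so the global parametrix can be built from Hermite's solution of the Lamé equation. For elliptic potentials of third-order operators, see [3].
- The singular point $\lambda=0$ needs no special functions. The fundamental solution of (1.2) is entire in $\lambda$, and a few Taylor coefficients of the Jost functions at $t=0$ suffice.

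Section 2 states the results and Section 3 sets up the RH problem. Section 4 treats the shock and Section 5 the ramp. Appendix A recalls the Airy model problem.

## 2. Main Results

Let $\omega=e^{2\pi i/3}$ and $S=\{|\arg k|\le\pi/3\}\cup\{0\}$. Throughout, $u$ is a real solution of (1.1) for $t\ge0$, continuously differentiable in $t$ with values in $\mathcal S(\mathbb R)$, and $u_0=u(\cdot,0)$.

For $k$ in the interior of $S$, let $f_-$ solve $f'''+6u_0f'=k^3f$ with $f_-\sim e^{kx}$ as $x\to-\infty$. Let $g^0_\pm$ solve $g''+6u_0g=0$ with $g^0_\pm\to1$ as $x\to\pm\infty$. Define
$$A(k)=\lim_{x\to+\infty}e^{-kx}f_-(x,k),\qquad W=(g_-^0)'g_+^0-g_-^0(g_+^0)'.$$
The function $A$ extends continuously to $S\setminus\{0\}$, and $kA(k)\to W/3$ as $k\to0$ by (3.2) below.

**Assumption 2.1.** $A(k)\ne0$ for $k\in S\setminus\{0\}$, and $W\ne0$.

In the notation of [15], $s_{11}(k)=A(-\omega k)$ and $s^A_{11}(k)=A(\omega k)$. So these are the solitonless and genericity assumptions of that paper. Since $A$ is real on $(0,\infty)$ and tends to $1$, they force $W>0$.

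For $0\le\beta\le1$, let $e_1\ge e_2\ge e_3$ be the roots of $Q(\eta)=\eta^3-3\eta+2-4\beta^2$. Set
$$\ell=\frac13\int_{e_3}^{e_2}\!\sqrt Q\,d\eta,\quad \Omega=\frac16\int_{e_2}^{e_1}\!\sqrt{-Q}\,d\eta,\quad \mathcal K=\int_{e_3}^{e_2}\!\frac{d\eta}{2\sqrt Q},\quad \mathcal K'=\int_{e_2}^{e_1}\!\frac{d\eta}{2\sqrt{-Q}},$$
and, for $0<\beta<1$,
$$\chi=\frac1{2\sqrt3\,\mathcal K}\int_0^\infty\frac{\cosh2\xi\;\ln\big(\cosh3\xi-\sqrt{\cosh^23\xi-\beta^2}\big)}{\sqrt{\cosh^23\xi-\beta^2}}\,d\xi.\tag{2.1}$$
Since $d\ell/d(\beta^2)=-\frac43\mathcal K$, the function $\ell$ decreases strictly from $\ell(0)=4\sqrt3/5$ to $\ell(1)=0$. Finally, for $x>0$ let
$$k_0=\Big(\frac x{45t}\Big)^{1/4},\qquad x_c=(5t)^{1/5}\Big(\frac{\ln t}4\Big)^{4/5},\qquad \tau=xk_0=\Big(\frac x{x_c}\Big)^{5/4}\frac{\ln t}{4\sqrt3}.$$

**Theorem 2.2.** Suppose Assumption 2.1 holds. Fix $0<\delta<1$ and $M>1+\delta$. There is $M_0>0$ such that the following hold uniformly as $t\to\infty$.

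**Sector IIIa (ramp).** For $M_0t^{1/5}\le x\le(1-\delta)x_c$,
$$u(x,t)=-\frac16\sqrt{\frac x{5t}}\,\Big(1+\mathcal O\big(t^{1/4}x^{-5/4}\big)\Big).\tag{2.2}$$

**Sector IIIb (collisionless shock).** For $(1+\delta)x_c\le x\le Mx_c$, the equation
$$\tau\,\ell(\beta)=\ln\frac W{3k_0}\tag{2.3}$$
has a unique solution $\beta\in(0,1)$, and
$$u(x,t)=-\frac1{12}\sqrt{\frac x{5t}}\,\Big[1+e_3+(e_2-e_3)\,\mathrm{sn}^2\big(\sqrt{e_1-e_3}\,X,\varkappa\big)+\mathcal O\Big(\frac1{\ln t}\Big)\Big].\tag{2.4}$$
The modulus $\varkappa$ and the phase $X$ are given by
$$\varkappa^2=\frac{e_2-e_3}{e_1-e_3},\qquad X=\frac{\mathcal K}\pi\Big(2\tau\Omega+\chi-\frac{2\pi}3\Big).\tag{2.5}$$

*Proof.* Sector IIIb is treated in Section 4 and Sector IIIa in Section 5. ∎

**Remark 2.3.** The following formal limits are consistency checks and are not used in the proof. As $\beta\to0$, formula (2.4) becomes a train of solitons $k_0^2(-\frac12+\frac34\operatorname{sech}^2\sqrt3X)$ on the ramp (2.2). As $\beta\to1$ we have $\chi\to-\pi/3$, and with $\nu=\frac1{2\pi}\ln\frac W{3k_0}$ it becomes
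$$-\frac{\sqrt\nu}{3^{3/4}\,2\sqrt{5tk_0}}\cos\Big(36\sqrt3\,tk_0^5+\nu\ln\frac\nu{48\sqrt3\,\tau}-\nu\Big).$$
The Sector II formula of [15] gives the same expression, constant phase included, on inserting $r_1\approx\omega^2$, $r_2\approx1$, $1-|r_j(k)|^2\approx3|k|/W$ and Stirling's formula.

**Remark 2.4.** If $6u_0=w'-w^2$ with $w\in\mathcal S(\mathbb R)$, then $\exp(-\int w)$ is a bounded solution of $g''+6u_0g=0$, so $W=0$. Painlevé formulas obtained from Schwartz solutions of the modified SK equation thus concern non-generic data. For generic data, (2.2) shows that $(5t)^{2/5}u$ behaves like $-\frac16\sqrt s$ for large $s=x/(5t)^{1/5}$. We do not treat bounded $s$, the layer $x/x_c\to1$, or the range $x_c\ll x\ll t$.

## 3. The Riemann–Hilbert problem and its behavior at the origin

We work in the $\lambda$-plane. With principal cube roots, put
$$k_1=-(-\lambda)^{1/3},\qquad k_3=\lambda^{1/3},\qquad k_2=-k_1-k_3,\qquad V(\lambda)=(k_j^{i-1})_{i,j=1}^3.$$
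For $\operatorname{Im}\lambda>0$ we have $(k_1,k_2,k_3)=(\omega k,\omega^2k,k)$ with $k=\lambda^{1/3}$. Off the real axis, $\operatorname{Re}k_1<\operatorname{Re}k_2<\operatorname{Re}k_3$ and $k_j(-\lambda)=-k_{4-j}(\lambda)$.

We write $E_{ij}$ for the matrix units, $\Pi=E_{12}+E_{21}+E_{33}$ and $\Upsilon=E_{13}+E_{22}+E_{31}$. Contours other than circles are oriented from left to right, and a jump $J$ of $F$ means $F_+=F_-J$.

### 3.1. The Jost functions

For $k\in\mp S$, the Jost functions $f_\pm$ and $g_\pm=f_\pm'/k$ are defined by
$$g_\pm=e^{kx}-6\int_{\pm\infty}^x\mathcal G'(x-s)(ug_\pm)(s)\,ds,\qquad f_\pm=e^{kx}-6k\int_{\pm\infty}^x\mathcal G(x-s)(ug_\pm)(s)\,ds.$$
The kernel $\mathcal G(x)=\frac13\sum_{j=1}^3(\omega^jk)^{-2}e^{\omega^jkx}$ is entire in $k$. We use the following standard consequences of these Volterra equations [2, 5, 15].

1. The functions $f_\pm,g_\pm$ are analytic in $k$ inside the sectors and smooth up to the boundary, including $k=0$. They satisfy $g''+6ug=k^2f$. At $k=0$ we have $f_\pm=1$, while $g_\pm$ and $\partial_kg_\pm$ are the solutions of $g''+6ug=0$ asymptotic to $1$ and $x$ at $\pm\infty$.
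2. As $k\to\infty$ in the closed sectors, $\partial_x^nf_\pm=k^ne^{kx}(1+\mathcal O(k^{-1}))$ for $n\le2$. Also $f_-'/f_-=k-2u/k+\mathcal O(k^{-2})$.
3. For interior $k$, the functions $k^{-n}e^{-kx}\partial_x^nf_\pm$, $n\le2$, have a common limit as $x\to\mp\infty$.
4. The off-diagonal scattering coefficients, and their quotients by $A$, decay rapidly with all derivatives as $k\to\infty$.

If $\psi$ and $\tilde\psi$ solve the first equation in (1.2) with parameters $\lambda$ and $-\lambda$, differentiation shows that the symmetric pairing
$$\langle\psi,\tilde\psi\rangle=\frac1{3\lambda}\big(\lambda\psi\tilde\psi+\psi'\tilde\psi''-\psi''\tilde\psi'\big)$$
does not depend on $x$. For nonzero $p,q\in S$ with $p^3=q^3$,
$$\langle f_-(p),f_+(-q)\rangle=\tfrac13f_-f_++\frac q{3p^2}\,(g_-'g_+-g_-g_+').\tag{3.1}$$
Evaluating at $x=\pm\infty$ gives $A(k)=\langle f_-(k),f_+(-k)\rangle=\lim_{x\to-\infty}e^{kx}f_+(x,-k)$. Hence $kA(k)$ is smooth on $S$, and
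$$A(k)=\frac W{3k}(1+\mathcal O(k))\quad(k\to0),\qquad A(k)=1+\mathcal O(k^{-1})\quad(k\to\infty).\tag{3.2}$$

### 3.2. The eigenfunctions and the jump matrix

As in [8, 5], a third solution is obtained as a Wronskian. Evaluate $f_-,g_-$ at $-k_1$ and $f_+,g_+$ at $-k_3$, and put $y=g_-'g_+-g_-g_+'$. Then
$$y'=k_1^2f_-g_+-k_3^2g_-f_+,\qquad y''=k_1^2f_-g_+'-k_3^2g_-'f_+,\qquad y'''+6uy'=\lambda y.\tag{3.3}$$
Define
$$\psi_1=\frac{f_+(k_1)}{A(-k_1)},\qquad\psi_2=\frac y{(k_3-k_1)A(k_3)},\qquad\psi_3=f_-(k_3),\qquad\Psi=\big(e^{9k_j^5t}\,\partial_x^{i-1}\psi_j\big)_{i,j=1}^3.$$
For non-real $\lambda$, the function $e^{-k_jx}\psi_j$ is bounded and tends to $1$ at $-\infty$. In particular $\det\Psi=\det V$.

The usual argument shows that $e^{9k_j^5t}\psi_j$ solves both equations (1.2) and that $A$ is conserved. Indeed, the defect in the time equation solves the space equation and is $\mathcal O(e^{k_jx})$. It is therefore a multiple of $\psi_j$, and the limit at $-\infty$ shows that the multiple is zero. Since (1.2) is polynomial in $\lambda$,
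$$\Psi(x,t,\lambda)=F(x,t,\lambda)\,\Psi(0,0,\lambda)\quad\text{with $F$ entire in $\lambda$}.\tag{3.4}$$

**Proposition 3.1.** The matrix $\Psi$ is analytic off $\mathbb R$ and continuous up to $\mathbb R\setminus\{0\}$ from each side. For fixed $(x,t)$,
$$\Psi=V\big(I+\mathcal O(\lambda^{-1/3})\big)\operatorname{diag}\big(e^{k_jx+9k_j^5t}\big),\qquad\lambda\to\infty.$$
For $\lambda=k^3>0$ its jump is
$$J(\lambda)=\begin{pmatrix}\rho&1&0\\ d&-\bar\rho&0\\0&0&1\end{pmatrix},\qquad J(-\lambda)=\Upsilon J(\lambda)^T\Upsilon.\tag{3.5}$$
Here $\rho(k)$ is smooth on $[0,\infty)$, decays rapidly with all derivatives, and
$$\rho(0)=\omega,\qquad d=1-|\rho|^2=\frac{A(k)}{|A(e^{i\pi/3}k)|^2}=\frac{3k}W(1+\mathcal O(k))\quad(k\to0).\tag{3.6}$$

*Proof.* Analyticity and the behavior at infinity follow from Section 3.1 and (3.3). By (3.4) we may take $t=0$.

The pairing $\langle\psi_i(\lambda),\psi_j(-\lambda)\rangle$ is $\mathcal O(e^{(k_i-k_{4-j})x})$, so it vanishes unless $i+j=4$. In that case its limit at $-\infty$ is $1$. Thus the Gram matrix is $\Upsilon$, and comparing its two boundary values gives the second relation in (3.5).

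Now $\psi_3$ has no jump for $\lambda>0$ and $\psi_1$ has none for $\lambda<0$. Hence $J$ has the stated block form. For $\lambda<0$, the Wronskian of $(\psi_1,\psi_{3+},\psi_{3-})$ equals $J_{23}\det V_-$, and its limit at $-\infty$ is $\det V_-$. So $J_{23}=1$ for $\lambda<0$, which means $J_{12}=1$ for $\lambda>0$.

Reality of $u$ gives $J\bar J=I$, and $\det\Psi=\det V$ gives $\det J=-1$. These yield (3.5) with $d=1-|\rho|^2$. Evaluating the Wronskian of $(\psi_{1-},\psi_{1+},\psi_3)$ at $+\infty$ gives the second formula for $d$. Finally,
$$\rho=\langle\psi_{1+}(\lambda),\psi_{3+}(-\lambda)\rangle=\frac{\langle f_-(p),f_+(-q)\rangle}{A(q)},\qquad p=\bar q=e^{i\pi/3}k.$$
The numerator is an off-diagonal scattering coefficient, which gives the decay. By (3.1), $\rho$ is smooth and $\rho(0)=(q/p)^2=\omega$. ∎

### 3.3. The behavior as $\lambda\to0$

Put
$$D=\operatorname{diag}\Big(A(-k_1),\frac{A(k_3)}{A(-k_1)},\frac1{A(k_3)}\Big),\quad D_1=\operatorname{diag}\Big(k_1^2,\frac{3k_3}{k_3-k_1},k_3\Big),\quad T_0=\begin{pmatrix}1&-\omega&\omega\\0&1&\omega^2\\0&0&1\end{pmatrix}.$$

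**Lemma 3.2.** There are matrices $H_1,H_2$, entire in $\lambda$, and matrices $T,\tilde T$, independent of $(x,t)$, such that
$$\Psi=H_1VTD^{-1}=H_2D_1\tilde T.$$
As $k=\lambda^{1/3}\to0$ they satisfy:

(a) $T=T_0+\mathcal O(k)$ in the upper half-plane and $T=\bar T_0+\mathcal O(k)$ in the lower one;

(b) $\tilde T_{jj}=1+\mathcal O(k)$, while $\tilde T_{ij}=\mathcal O(1)$ for $i<j$ and $\tilde T_{ij}=\mathcal O(k^{i-j})$ for $i>j$.

*Proof.* By (3.4) it is enough to factor $\Psi(0,0,\lambda)$ with constant $H_1,H_2$. Let $F_\pm=\partial_kf_\pm|_{k=0}$, so that $F_\pm'=g_\pm^0$. The real functions $1,F_+,F_-$ solve the equation with $\lambda=0$ and have Wronskian $W\neq0$. In the basis formed by their Cauchy data at $x=0$, the Cauchy data of $f_+(k_1)$, $y$ and $f_-(k_3)$ are the columns of
$$\begin{pmatrix}1+\mathcal O(k)&W+\mathcal O(k)&1+\mathcal O(k)\\ k_1+\mathcal O(k^2)&k_1^2+\mathcal O(k^3)&\mathcal O(k^2)\\ k_1^2/W+\mathcal O(k^3)&-k_3^2+\mathcal O(k^3)&k_3+\mathcal O(k^2)\end{pmatrix}.\tag{3.7}$$
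The outer columns are Taylor expansions, and the middle one comes from (3.3). For the $(3,1)$ entry, note that $(\partial_kg_+)'g_+-(\partial_kg_+)g_+'=1$ at $k=0$. The $g_-^0$-component of $\partial_kg_+|_{k=0}$ is therefore $1/W$.

Let $\operatorname{Im}\lambda>0$. By (3.2), $\Psi D$ is obtained by multiplying the columns of (3.7) by $1$, $(1-\omega)/W$ and $3k/W$, up to factors $1+\mathcal O(k)$. After the last row is multiplied by $W$, the result is
$$\begin{pmatrix}1&1-\omega&0\\ \omega k&0&0\\ \omega^2k^2&(\omega-1)k^2&3k^2\end{pmatrix}+\operatorname{diag}(k,k^2,k^3)\,\mathcal O(1)=V\big(T_0+\mathcal O(k)\big).$$
Together with complex conjugation, this proves (a).

For $\Psi$ itself the column factors are $-3k_1/W$, $3k_3/((k_3-k_1)W)$ and $1$, again up to $1+\mathcal O(k)$. Exchange the first two rows and multiply the new first row by $-W/3$. This gives (b). ∎

## 4. Asymptotic analysis for the collisionless shock region

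In Sector IIIb,
$$\tau^{-1}\ln\frac W{3k_0}=\ell(0)\,(x_c/x)^{5/4}+o(1).$$
So (2.3) has a unique solution, which stays in a compact subset of $(0,1)$. Moreover $\tau\asymp\ln(1/k_0)\asymp\ln t$. Constants $c,C>0$ below depend only on $u_0$, $\delta$ and $M$.

We set $\lambda=k_0^3z$. From now on $k_1,k_2,k_3$ and $V$ are evaluated at $z$.

### 4.1. The $g$-function and the first deformation

Let
$$a=1-\sqrt{1-\beta^2},\qquad b=1+\sqrt{1-\beta^2},\qquad m=z+\frac{\beta^2}z,\qquad\mu=z-\frac{\beta^2}z,$$
and consider the curve
$$\mathcal X:\quad\sigma^3-3\sigma=m.$$
The substitution $\sigma=2\cos\vartheta$ shows that the three roots have distinct real parts unless $m$ is real with $|m|\ge2$. That happens only for real $z$ with $|z|\le a$ or $|z|\ge b$. Label the roots so that $\operatorname{Re}\sigma_1<\operatorname{Re}\sigma_2<\operatorname{Re}\sigma_3$. Then
$$\sigma_j=k_j+k_j^{-1}+\mathcal O(k_j^{-5})\quad(z\to\infty),\qquad\sigma_j=\beta^{2/3}k_j^{-1}\big(1+\mathcal O(k_j^2)\big)\quad(z\to0).\tag{4.1}$$
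Sheets 1 and 2 are glued along $(0,a)\cup(b,\infty)$, and sheets 2 and 3 along the reflected set. The function $\eta=\sigma^2-2$ satisfies
$$\mu^2=m^2-4\beta^2=Q(\eta),$$
which exhibits $\mathcal X$ as a double cover of an elliptic curve.

We shall use two paths on $\mathcal X$. At $z=\beta$ we have $(\eta_1,\eta_2,\eta_3)=(e_2,e_3,e_1)$.

- The closed path $\gamma$ runs from $a$ to $b$ on sheet 1 and back on sheet 2. Along it, $\eta$ rises from $e_3$ to $e_2$ with $\mu=-\sqrt Q$ and returns with $\mu=\sqrt Q$.
- The path $\gamma'$ is the upper semicircle from $-\beta$ to $\beta$ on sheet 1. Along it, $\eta$ falls from $e_1$ to $e_2$, and $\mu=2i\operatorname{Im}z=i\sqrt{-Q}$.

Call a triple $(F_1,F_2,F_3)$ *regular at $0$* if $F_j=F(k_j)$ for one function $F$ analytic near $0$. If the rows of a matrix are regular at $0$, its product with $V^{-1}$ on the right is analytic at $z=0$.

In each half-plane define $G_j$ by
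$$G_j'=\tfrac13\eta_j,\qquad G_j=\tfrac15k_j^5+k_j+\mathcal O(k_j^{-1})\quad(z\to\infty).$$
This is possible by (4.1). Put $G=\operatorname{diag}(G_1,G_2,G_3)$, $\Delta=G_1-G_2$ and $\hat G=G-G(0)$. Then
$$G(\bar z)=\overline{G(z)},\qquad G_j(-z)=-G_{4-j}(z),\qquad\operatorname{tr}G=0,$$
and $G_3$ is real and analytic on $(0,\infty)$.

**Lemma 4.1.**

1. $\operatorname{Re}\Delta$ equals $-\ell$ on $[0,a]$, increases strictly on $[a,b]$, and vanishes on $[b,\infty)$. On $[a,b]$ we have $\operatorname{Im}\Delta_+=2\Omega$. Also $G(0)=\operatorname{diag}(-\ell,0,\ell)$.
2. Just above and below the axis, $\operatorname{Re}\Delta>0$ along $(b,\infty)$ and $\operatorname{Re}\Delta<-\ell$ along $(0,a)$. For large $z$ with $|\arg z|\le\pi/4$, $\operatorname{Re}\Delta\ge c|\operatorname{Im}z^{5/3}|$.
3. The triple $(\hat G_j)$ is regular at $0$. For small $z$, we have $\operatorname{Re}\hat G_1<\operatorname{Re}\hat G_2$ off $[0,\infty)$ and $\operatorname{Re}\hat G_2<\operatorname{Re}\hat G_3$ off $(-\infty,0]$.

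*Proof.* We have $\Delta'=\frac13\sigma_3(\sigma_2-\sigma_1)$. This is positive on $(a,b)$ and vanishes like a square root at both ends. By (4.1), $\Delta'_+\in-i\mathbb R_+$ on $(b,\infty)$ and $\Delta_+'\in i\mathbb R_+$ on $(0,a)$.

For large $z$ in the upper half-plane, $\Delta=-i\sqrt3\,(\frac15z^{5/3}-z^{1/3}+\cdots)$ with real coefficients in the bracket. Hence $\operatorname{Re}\Delta=0$ on $[b,\infty)$, and the bound at infinity holds.

Since $2\,dz=dm+d\mu$ and $\eta\,dm$ is exact,
$$\int_a^b\Delta'dz=\frac13\oint_\gamma\eta\,dz=-\frac16\oint_\gamma\mu\,d\eta=\ell.$$
Since $G_1(-\beta)$ is real,
$$\tfrac12\operatorname{Im}\Delta_+(\beta)=\operatorname{Im}G_{1+}(\beta)=\frac16\int_{\gamma'}\eta\,d\sqrt{-Q}=\Omega.$$
The symmetries give $G_1(0)=-G_3(0)\in\mathbb R$ and $G_2(0)=0$. This proves (1), and the Cauchy–Riemann equations give the rest of (2).

By (4.1), $\hat G_j=\beta^{4/3}k_j+\mathcal O(k_j^3)$ is a single real power series in $k_j$. Hence
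$$\operatorname{Re}(\hat G_1-\hat G_2)=-\sqrt3\,\beta^{4/3}\,|\operatorname{Im}z^{1/3}|\,(1+o(1)).$$
With the symmetry $z\to-z$, this proves (3). ∎

The first deformation is
$$Y(z)=\operatorname{diag}(1,k_0^{-1},k_0^{-2})\,\Psi(x,t,k_0^3z)\,e^{-\tau G(z)}.$$
Because $9k_0^5t=\tau/5$, we have $Y=V(I+\mathcal O(z^{-1/3}))$ at infinity. For $z>0$ the jump is
$$J_Y=\begin{pmatrix}\rho\,e^{-i\tau\operatorname{Im}\Delta_+}&e^{\tau\operatorname{Re}\Delta}\\ d\,e^{-\tau\operatorname{Re}\Delta}&-\bar\rho\,e^{i\tau\operatorname{Im}\Delta_+}\end{pmatrix}\oplus1,\tag{4.2}$$
with $\rho$ and $d$ evaluated at $k_0z^{1/3}$. For bounded $z$, (3.6) and (2.3) give
$$\rho=\omega+\mathcal O(k_0),\qquad d=e^{-\tau\ell}z^{1/3}(1+\mathcal O(k_0)).\tag{4.3}$$

For a matrix function $L$, write $L^\sharp(z)=\Upsilon L(-z)^{-T}\Upsilon$. The *reflection rule* $J(-z)=\Upsilon J(z)^T\Upsilon$ is preserved when the unknown is multiplied on the right by a function with $L=L^\sharp$. This applies to $e^{-\tau G}$. The lens factors and Airy factors below are defined in the right half-plane and extended to the left by $\sharp$, so their estimates need only be checked on the right.

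### 4.2. The second deformation

We first split $\rho$ as in [10].

**Lemma 4.2.** One can write $\rho=\rho_{\rm an}+\rho_{\rm rem}$ with $|\rho_{\rm rem}(k)|\le Ck_0^{12}(1+k)^{-12}$ for $k\ge0$. The function $\rho_{\rm an}$ is analytic for $\operatorname{Re}k>0$, and there
$$|\rho_{\rm an}|\le C(1+|k|)^{-12}e^{|\operatorname{Im}(k/k_0)^5|},\qquad|\rho_{\rm an}-\omega|\le C|k|\,e^{|\operatorname{Im}(k/k_0)^5|}.$$

*Proof.* Take a rational function $\rho_0$, with its only pole at $-1$, that agrees with $\rho$ to high order at $0$ and decays to high order at infinity. Write $\rho-\rho_0=k(1+k)^{-13}\Phi(k^5)$, with $\Phi=0$ on the negative axis. Then $\Phi\in H^3(\mathbb R)$.

Let $\Phi_{\rm an}$ be the part of $\Phi$ with frequencies in $[-k_0^{-5},k_0^{-5}]$. Then $|\Phi-\Phi_{\rm an}|\le Ck_0^{25/2}$ on $\mathbb R$, and $|\Phi_{\rm an}(s)|\le Ce^{|\operatorname{Im}s|/k_0^5}$ on $\mathbb C$. Put $\rho_{\rm an}=\rho_0+k(1+k)^{-13}\Phi_{\rm an}(k^5)$. ∎

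Fix small disjoint discs $B_{\pm a}$ and $B_{\pm b}$ about the branch points, and $B_0=\{|z|<r\}$. Open one lens along $(b,\infty)$ and one along $(r,a)$, the latter ending on $\partial B_0$. Both are symmetric under conjugation. By Lemma 4.1 their boundaries can be chosen so that, outside the discs, $\operatorname{Re}\Delta\ge c|z|^{5/3}$ on the first and $\operatorname{Re}\Delta\le-\ell-c$ on the second. Inside $B_a$ and $B_b$ they follow the Airy contours of Section 4.4.

Put
$$D_0=\operatorname{diag}(-1/k_1,\,-k_1/k_3,\,k_3),\qquad\Xi=D_0e^{\tau\hat G}=\Xi^\sharp.$$
By (3.2) and (2.3), $D(k_0^3z)e^{\tau G}=\Xi\,(I+\mathcal O(k_0))$ in $B_0$. So Lemma 3.2(a) gives an entire matrix $H$ such that
$$Y=HV\big(T_0+\mathcal O(k_0)\big)\Xi^{-1}\qquad(z\in B_0,\ \operatorname{Im}z>0).\tag{4.4}$$
No bound on $H$ will be needed.

Define $Z=HV\Xi^{-1}$ in $B_0$ and $Z=YL$ outside $B_0$. Here $L=I$ outside the lenses, $L(\bar z)=\overline{L(z)}$, and in the upper half-lenses
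$$L=\begin{cases}I-\rho_{\rm an}e^{-\tau\Delta}E_{21}&\text{along }(b,\infty),\\[2pt] \Xi(I+\omega E_{12})\Xi^{-1}=I+\bar\omega z^{-1/3}e^{\tau(\Delta+\ell)}E_{12}&\text{along }(r,a).\end{cases}$$
For large $\tau$, Lemmas 4.1(2) and 4.2 show that $Z=V(I+\mathcal O(z^{-1/3}))$ at infinity.

Let $\alpha=\omega e^{-2i\tau\Omega}$, and define the limiting jump
$$J^\infty=\begin{cases}\Pi\operatorname{diag}(z^{1/3},z^{-1/3},1),&0<z<a,\\ \operatorname{diag}(\alpha,-\bar\alpha,1),&a<z<b,\\ \Pi,&z>b.\end{cases}\tag{4.5}$$
Extend it to $z<0$ by the reflection rule.

**Lemma 4.3.** If $r$ is small enough, the jump $J_Z$ satisfies:

1. $J_Z-J^\infty=\mathcal O(k_0z^{-11/3})$ on $(r,a)\cup(b,\infty)$;
2. $J_Z-J^\infty=\mathcal O(k_0+e^{-c\tau})$ on $(a,b)$ outside the discs;
3. $J_Z-I=\mathcal O(e^{-c\tau(1+|z|)})$ on the lens boundaries outside the discs;
4. $J_Z-I=\mathcal O(k_0^{1/2}+e^{-c\tau})$ on $\partial B_0$.

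*Proof.* On the real axis $J_Z=L_-^{-1}J_YL_+$. On $(b,\infty)$ this is (4.2) with $\rho,d$ replaced by $\rho_{\rm rem},1-|\rho_{\rm rem}|^2$, and Lemma 4.2 applies.

On $(r,a)$ put $\epsilon=\omega e^{-i\tau\operatorname{Im}\Delta_+}$. By (4.3), the $2\times2$ block of $J_Y$ differs by $\mathcal O(k_0)$ from
$$\begin{pmatrix}\epsilon&0\\ z^{1/3}&-\bar\epsilon\end{pmatrix}=\begin{pmatrix}1&\epsilon z^{-1/3}\\0&1\end{pmatrix}\begin{pmatrix}0&z^{-1/3}\\ z^{1/3}&0\end{pmatrix}\begin{pmatrix}1&-\bar\epsilon z^{-1/3}\\0&1\end{pmatrix}.$$
The outer factors are the blocks of $L_-$ and $L_+^{-1}$, and they are bounded. This proves (1).

Item (2) follows from (4.3) and $-\ell<\operatorname{Re}\Delta<0$. Item (3) follows from the choice of the lenses and Lemma 4.2.

By (4.4), the jump on the upper half of $\partial B_0$ is $\Xi(T_*+\mathcal O(k_0))\Xi^{-1}$. Outside the lenses $T_*=T_0$. In the right and left lenses, $T_*$ is respectively
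$$T_0(I+\omega E_{12})=I+\omega E_{13}+\omega^2E_{23},\qquad T_0(I-\omega^2E_{23})=I-\omega E_{12}+(1+\omega)E_{13}.$$
Thus the $(1,2)$ entry is absent near the positive axis, and the $(2,3)$ entry is absent near the negative axis. Lemma 4.1(3) gives $\Xi T_*\Xi^{-1}=I+\mathcal O(e^{-c\tau})$.

The remainder is $\mathcal O(k_0e^{C\tau r^{1/3}})$, with $C$ independent of $r$. Since $\tau\asymp\ln(1/k_0)$, this is $\mathcal O(k_0^{1/2})$ for small $r$. The lower half follows by conjugation. ∎

### 4.3. Global parametrix

A scalar function on $\mathcal X$ removes the factors $z^{\pm1/3}$ in (4.5).

**Lemma 4.4.** There are functions $\phi_j$, analytic off $\mathbb R$ and bounded away from $z=0$, with $\phi_j(-z)=-\phi_{4-j}(z)$ and $\phi_j=\mathcal O(z^{-1/3})$ at infinity. For $z>0$ the function $\phi_3$ has no jump, and
$$\phi_{1\pm}-\phi_{2\mp}=\begin{cases}\frac13\ln z,&0<z<a,\\0,&z>b,\end{cases}\qquad\phi_{1+}-\phi_{1-}=\phi_{2-}-\phi_{2+}=i\chi\quad\text{on }(a,b).$$
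The triple $(e^{\phi_j}(D_0)_{jj})$ is regular and nonzero at $0$.

*Proof.* Let $\Gamma$ run on sheet 1 from $0$ to $a$ along the upper bank and back along the lower bank. Put $f=\frac13\ln z$ on $\Gamma$ and $f=i\chi$ on $\gamma$. Add the images of both paths under $\iota(z,\sigma)=(-z,-\sigma)$, with $f\circ\iota=-f$. Integrating over all four paths, set
$$\phi(z,\sigma)=\frac1{2\pi i}\int f(z',\sigma')\,\frac{\sigma'^2+\sigma\sigma'+\sigma^2-3}{3(\sigma'^2-1)}\,\frac{dz'}{z'-z}.$$
The kernel also equals $\frac{z'-\beta^2/z}{\mu'}\frac{d\sigma'}{\sigma'-\sigma}$, where $\mu'=\mu(z')$. Away from the points over $0$ and $\infty$, its only pole is at $(z',\sigma')=(z,\sigma)$, with residue one. The Plemelj formula gives the jumps. The paths pass smoothly through the branch points with smooth densities, so $\phi$ is bounded there. At infinity $\phi=\mathcal O(\sigma^2/z)$.

We claim that both moments
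$$\int\frac{f\,dz}{3z(\sigma^2-1)},\qquad\int\frac{f\,\sigma\,dz}{3z(\sigma^2-1)}=\int f\,\frac{d\eta}{2\mu}$$
vanish. The first does because its differential is invariant under $\iota$. The second is twice the integral over $\gamma\cup\Gamma$, and $\gamma$ contributes $-2i\chi\mathcal K$.

On the upper bank of $\Gamma$ put $m=2\cosh3\xi$ with $\xi>0$. Then $\sigma=2\cosh(\xi-2\pi i/3)$ and $z=\cosh3\xi-\sqrt{\cosh^23\xi-\beta^2}$, so
$$\operatorname{Im}\frac{d\eta}{2\mu}=\frac{\sqrt3}2\,\frac{\cosh2\xi\,|d\xi|}{\sqrt{\cosh^23\xi-\beta^2}}.$$
By (2.1), $\Gamma$ contributes $2i\chi\mathcal K$. This proves the claim.

Because the moments vanish, the terms $\sigma\sigma'+\sigma^2$ in the kernel may be multiplied by $z/z'$. Near $0$, $\phi$ is then a sum of terms of the form $\mathcal O(|z|^\kappa)$ times a Cauchy integral whose density has an endpoint singularity $|z'|^{-\kappa}\ln|z'|$, with $\kappa\in\{0,\frac13,\frac23\}$. Hence $\phi=\mathcal O(\ln^2|z|)$.

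The triple $\phi^0=\frac13(\ln(-z),\ \ln z-\ln(-z),\ -\ln z)$ has the same jumps near $0$, and $e^{-\phi^0_j}=(D_0)_{jj}$. So $\phi-\phi^0$ has a removable singularity there. Finally, $\phi+\phi\circ\iota$ is holomorphic on $\mathcal X$ and vanishes at infinity, so it is zero. ∎

Let $\wp$ be the Weierstrass function with $\wp'^2=4Q(\wp)$. Its half-periods are $\mathcal K$ and $i\mathcal K'$. In each half-plane define
$$v_j(z)=\int_z^\infty\frac{\sigma_j\,dz}{3z(\sigma_j^2-1)},\qquad h_j=\sqrt{\sigma_j^2-1}\sim k_j\quad(z\to\infty).$$
Then $dv=-d\eta/(2\mu)$, so $\wp(v_j)=\eta_j$. Also $\sum v_j=0$, and $v,h$ have the same conjugation and reflection symmetries as $G$.

Integration along $(0,\infty)$ gives $v_3(0)=2\mathcal K$, whence $v_1(0)=-2\mathcal K$ and $v_2(0)=0$. Integration along $\gamma'$ gives $\operatorname{Im}v_{1+}(\beta)=-\mathcal K'$. Therefore:

| interval | $v$ | $h$ |
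|---|---|---|
| $(b,\infty)$ | $v_{1\pm}=v_{2\mp}$ | $h_{1\pm}=h_{2\mp}$ |
| $(a,b)$ | $v_{1+}-v_{1-}=v_{2-}-v_{2+}=-2i\mathcal K'$ | $h_{1+}=h_{1-},\ h_{2+}=-h_{2-}$ |
| $(0,a)$ | $v_{1\pm}=v_{2\mp}-2\mathcal K$ | $h_{1\pm}=-h_{2\mp}$ |

For the last column, note that $h_1$ is real and $h_2$ is imaginary both on $(a,b)$ and on $|z|=\beta$. Reflection in that circle then gives the third line from the first.

Let $\theta_n(v)=\vartheta_n(\pi v/2\mathcal K)$ be the Jacobi theta functions with nome $e^{-\pi\mathcal K'/\mathcal K}$. Put $p_j=\sigma_j+\theta_1'(v_j)/\theta_1(v_j)$ and
$$N_{ij}=e^{-Xp_j}\big(\tfrac12\partial_X\big)^{i-1}\left[e^{Xp_j}\,\frac{\theta_1'(0)\,\theta_4(v_j-X)}{h_j\,\theta_4(X)\,\theta_1(v_j)}\right],\qquad P^\infty=N\operatorname{diag}(e^{\phi_j}).\tag{4.6}$$
The derivatives are taken at fixed $\beta$, and then $X$ is given the value (2.5).

**Lemma 4.5.** The matrix $P^\infty$ has the following properties.

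1. Its jump is $J^\infty$, and its singularities at $\pm a,\pm b$ are at most of fourth-root type.
2. $P^\infty\Xi V^{-1}$ is analytic and invertible in $B_0$.
3. Outside the five discs, $(V^{-1}P^\infty)^{\pm1}=I+\mathcal O(z^{-1/3})$, uniformly in $(x,t)$.
4. As $k=z^{1/3}\to\infty$, its third column is proportional to
$$\big(1,\ \ k-2u_*k^{-1}+\mathcal O(k^{-2}),\ \ k^2+\mathcal O(1)\big)^T,\tag{4.7}$$
where $u_*=-\frac14\big(1+\wp(X+i\mathcal K')\big)$.

*Proof.* Under $v\to v+2\mathcal K$ and $v\to v+2i\mathcal K'$, the quotient $\theta_4(v-X)/\theta_1(v)$ is multiplied by $-1$ and $e^{i\pi X/\mathcal K}$ respectively. The function $\theta_1'/\theta_1$ changes by $0$ and $-i\pi/\mathcal K$.

By the table, the bracket in (4.6) has jump $\Pi$ on $(0,a)\cup(b,\infty)$ and jump $\operatorname{diag}(1,-1,1)$ on $(a,b)$. These do not depend on $X$, so its derivatives have the same jumps. Hence $N$ has the jumps
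$$\Pi\qquad\text{and}\qquad\operatorname{diag}\big(e^{-i\pi X/\mathcal K},-e^{i\pi X/\mathcal K},1\big).$$
The symmetries of $v$ and $h$ give the reflected jumps for $z<0$. By (2.5), $e^{i\chi-i\pi X/\mathcal K}=\alpha$. With Lemma 4.4 this gives the jump $J^\infty$. Since $\wp(v_j)$ is finite for $z\ne0,\infty$, the only singularities at such points come from the zeros of $h_j$. This proves (1).

As $z\to0$ we have $v_j-v_j(0)=-\sigma_j^{-1}+\mathcal O(\sigma_j^{-3})$. So $p_j$ and $1/(h_j\theta_1(v_j))$ are bounded, and the rows of $N$ are regular at $0$. As $z\to\infty$, the identity $\wp(v_j)=\eta_j$ gives $1/v_j=k_j+\mathcal O(k_j^{-3})$. Hence $N=V(I+\mathcal O(z^{-1/3}))$.

The ratio $\det N/\det V$ has no jumps, has only removable singularities, and tends to $1$. It is therefore identically $1$. Now (2) follows from Lemmas 4.1(3) and 4.4. Item (3) follows by compactness, since $N$ is $2\mathcal K$-periodic in $X$ and $\theta_4>0$ on $\mathbb R$.

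Finally, with one and the same constant $c_0$,
$$\frac{\theta_1'(v)}{\theta_1(v)}=\frac1v-c_0v+\mathcal O(v^3),\qquad(\ln\theta_4)''(X)=-\wp(X+i\mathcal K')-c_0.$$
Therefore
$$\frac{N_{23}}{N_{13}}=\frac12\Big(\sigma_3+\frac1{v_3}+v_3\,\wp(X+i\mathcal K')\Big)+\mathcal O(k^{-2})=k+\frac{1+\wp(X+i\mathcal K')}{2k}+\mathcal O(k^{-2}).$$
The quotient $N_{33}/N_{13}$ is the square of this expression plus half its $X$-derivative. This proves (4). ∎

### 4.4. Local parametrices near the branch points

For $\pm\operatorname{Im}z>0$ define $\zeta$, positive on $(a,b)$, by
$$\tfrac43\zeta^{3/2}=-\tau(\Delta\mp2i\Omega)\ \text{ in }B_b,\qquad\tfrac43\zeta^{3/2}=\tau(\Delta+\ell\mp2i\Omega)\ \text{ in }B_a.$$
These maps are conformal because $\Delta'$ vanishes like a square root.

In $B_b$ let $\mathsf C=\operatorname{diag}(\alpha,-1,1)$ above the axis and $\mathsf C=\operatorname{diag}(1,\alpha,1)$ below it. In $B_a$, multiply these two matrices on the left by $\Pi\operatorname{diag}(z^{1/3},1,1)$. With $\mathbf A$ and $\mathbf A_\infty$ from Appendix A, set
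$$P=P^\infty\,\mathsf C^{-1}\big(\mathbf A_\infty(\zeta)^{-1}\mathbf A(\zeta)\oplus1\big)\mathsf C\qquad\text{in }B_a\cup B_b.$$
In $B_{-a}\cup B_{-b}$ apply $\sharp$ to the factor following $P^\infty$. Elsewhere put $P=P^\infty$.

The prefactor $P^\infty\mathsf C^{-1}(\mathbf A_\infty^{-1}\oplus1)$ has no jump and at most a square-root singularity, so it is analytic. Hence $P^{\pm1}=\mathcal O(\tau^{1/3})$ in the four discs, and $P(P^\infty)^{-1}=I+\mathcal O(\tau^{-1})$ on their boundaries.

The jumps of $P$ are those of $(\mathbf A\oplus1)\mathsf C$. Note that $\zeta$ reverses the orientation of the contours in $B_b$. On $(a,b)$ the resulting $2\times2$ blocks are
$$\begin{pmatrix}\alpha&e^{\tau\operatorname{Re}\Delta}\\0&-\bar\alpha\end{pmatrix}\ \text{ in }B_b,\qquad\begin{pmatrix}\alpha&0\\ z^{1/3}e^{-\tau(\operatorname{Re}\Delta+\ell)}&-\bar\alpha\end{pmatrix}\ \text{ in }B_a.$$
On the rest of the real axis the jump is $J^\infty$. On the lens boundaries it is $J_Z$ with $\rho_{\rm an}$ replaced by $\omega$.

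Take the discs so small that, on $(a,b)$, $\operatorname{Re}\Delta>-\ell/2$ in $B_b$ and $\operatorname{Re}\Delta<-\ell/2$ in $B_a$. The entries omitted from (4.2) are then $\mathcal O(e^{-\tau\ell/2})=\mathcal O(k_0^{1/2})$. With (4.3) and Lemmas 4.2 and 4.3(1), this gives $J_Z-J_P=\mathcal O(k_0^{1/2})$ in the four discs.

### 4.5. The small-norm problem

Let $R=ZP^{-1}$. In $B_0$ it equals $H(P^\infty\Xi V^{-1})^{-1}$, which is analytic. Thus $R$ is locally bounded. At infinity, conjugation by $P^\infty$ costs at most a factor $C|z|^{2/3}$. Lemmas 4.3 and 4.5 and Section 4.4 therefore give
$$|J_R(z)-I|\le C\tau^{-1}(1+|z|)^{-3}\tag{4.8}$$
on the whole jump contour.

**Lemma 4.6.** For large $\tau$, (4.7) and (4.8) imply $u(x,t)=k_0^2\big(u_*+\mathcal O(\tau^{-1})\big)$.

*Proof.* For fixed $(x,t)$, the normalizations of $Z$ and $P^\infty$ give
$$R_{ij}=\delta_{ij}+\mathcal O\big(z^{(i-j-1)/3}\big),\qquad z\to\infty.$$
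By (4.8), $R_+-R_-\in L^1\cap L^2$. Let $\mathcal C$ be the Cauchy transform on the contour. The function $R-\mathcal C(R_+-R_-)$ is entire, and its mean over the unit disc centred at $z$ is $\mathcal O(|z|^{1/3})$. So it is a constant $R_\infty$. Letting $z\to i\infty$ shows that $R_\infty$ is lower triangular with unit diagonal.

Hence $\hat R=R_\infty^{-1}R$ satisfies $\hat R=I+\mathcal C(\hat R_-(J_R-I))$. As $\beta$ ranges over a compact set, the contours can be chosen so that $\mathcal C_-$ is uniformly bounded on $L^2$. A Neumann series gives $\|\hat R_--I\|_{L^2}=\mathcal O(\tau^{-1})$. Consequently
$$\hat R=I+\frac{\mathsf R}z+\mathcal O(z^{-2})\quad(z\to i\infty),\qquad\mathsf R=\mathcal O(\tau^{-1}).$$

Far out on the imaginary axis, $Y=R_\infty\hat RP^\infty$. With $k=z^{1/3}$, (4.7) gives
$$\frac{Y_{23}}{Y_{13}}=k+\text{const}+\frac{-2u_*+\mathsf R_{23}-\mathsf R_{12}+\mathsf R_{13}^2}k+\mathcal O(k^{-2}).$$
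By Section 3.1, the same quotient is $\psi_3'/(k_0\psi_3)=k-2u/(k_0^2k)+\mathcal O(k^{-2})$. Compare the coefficients of $k^{-1}$. ∎

Since $k_0^2=\frac13\sqrt{x/(5t)}$ and $\wp(X+i\mathcal K')=e_3+(e_2-e_3)\,\mathrm{sn}^2(\sqrt{e_1-e_3}\,X,\varkappa)$, this proves (2.4).

## 5. The ramp region

In Sector IIIa, $\tau$ is as large as we wish if $M_0$ is large, and $\tau\le C\ln t$. Write $\ell_0=4\sqrt3/5$. Since $k_0=(\tau/45t)^{1/5}$ and $\tau\ell_0=\frac15(x/x_c)^{5/4}\ln t$, there is $\delta'\in(0,\ell_0)$ such that
$$k_0\,e^{\tau(\ell_0+\delta')}=\mathcal O(t^{-c}).\tag{5.1}$$

**The deformations.** We take $\beta=0$ and no longer impose (2.3). Then $a=0$, $b=2$, and
$$\sigma^3-3\sigma=z,\qquad G_j=\tfrac15\sigma_j^5-\sigma_j^3+2\sigma_j.$$
The $\sigma_j$ are analytic for $|z|<2$, with values $-\sqrt3,0,\sqrt3$ at the origin. Hence $G(0)=\operatorname{diag}(-\ell_0,0,\ell_0)$, and $\Delta$ is real and increases from $-\ell_0$ to $0$ on $[0,2]$. The statements of Lemma 4.1 about $(b,\infty)$ hold with the same proof.

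Define $Y$ as before, so that (4.2) holds. By (3.6) and (5.1), its $(2,1)$ entry is $\mathcal O(t^{-c})$ on all of $(0,2)$. Open only the lenses along $\pm(2,\infty)$. The limiting jump is (4.5) with $a=0$ and $\alpha=\omega$.

By Lemma 3.2, $Y=HD_1(z)\,\tilde T(k_0^3z)\,e^{-\tau G}$ in $B_0$, with $H$ entire. There we define $Z=HD_1(z)e^{-\tau G}$. The jump on $\partial B_0$ is then $e^{\tau G}\tilde Te^{-\tau G}$.

Choose $r$ so that $|G_i-G_j-(i-j)\ell_0|\le\delta'$ in $B_0$. By Lemma 3.2(b), the entries of this jump are $1+\mathcal O(k_0)$ on the diagonal and $\mathcal O(e^{-c\tau})$ above it. Below the diagonal they are
$$\mathcal O\big((k_0e^{\tau(\ell_0+\delta')})^{i-j}\big)=\mathcal O(t^{-c}).$$

**The parametrix.** Let
$$P^\infty_{ij}=\sigma_j^{i-1}\,n(\sigma_j),\qquad n(\sigma)=\frac{(\sigma+\sqrt3)^{2/3}(\sigma-\sqrt3)^{1/3}}{\sqrt{\sigma^2-1}},$$
where $n$ is analytic off $[-\sqrt3,\sqrt3]$ and $n(\infty)=1$. The ratio $n_+/n_-$ is $\omega$ for $1<|\sigma|<\sqrt3$ and $-\omega$ for $|\sigma|<1$. For $\operatorname{Im}z>0$, the roots $\sigma_1,\sigma_3$ lie in the upper half-plane and $\sigma_2$ lies in the lower one. It follows that $P^\infty$ has the jump $J^\infty$.

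As before, $P^\infty=V(I+\mathcal O(z^{-1/3}))$ at infinity and $\det P^\infty=\det V$. Near $0$, the matrix $D_1$ has the same jumps as $P^\infty$ and the same order of vanishing in each column. So $P^\infty D_1^{-1}$ is analytic and invertible in $B_0$, and $Z(P^\infty)^{-1}$ is analytic there.

In $B_{\pm2}$ use the Airy parametrices of Section 4.4 with $\Omega=0$. By (5.1), $J_Z-J_P=\mathcal O(t^{-c})$ in these discs.

**Conclusion.** The errors on the bounded part of the contour are $\mathcal O(\tau^{-1})$, $\mathcal O(e^{-c\tau})$ and $\mathcal O(\tau^{2/3}t^{-c})$. The estimates on the unbounded part are unchanged. Since $\tau\le C\ln t$, the bound (4.8) holds again.

By (4.1), the third column of $P^\infty$ has the form (4.7) with $u_*=-\frac12$. Lemma 4.6 gives
$$u=-\tfrac12k_0^2\big(1+\mathcal O(\tau^{-1})\big),$$
which is (2.2). This completes the proof of Theorem 2.2.

## Appendix A. The Airy model problem

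Let
$$\mathbf A_\infty(\zeta)=\frac1{\sqrt2}\begin{pmatrix}\zeta^{-1/4}&0\\0&\zeta^{1/4}\end{pmatrix}\begin{pmatrix}1&i\\ i&1\end{pmatrix}.$$

**Proposition A.1** ([7]). There is a $2\times2$ matrix $\mathbf A(\zeta)$ of determinant one, built from Airy functions, which is analytic off $\mathbb R\cup e^{\pm2\pi i/3}\mathbb R_+$ and bounded on bounded sets. With all four rays oriented from left to right, its jumps on $\mathbb R_+$, on $\mathbb R_-$ and on the two oblique rays are respectively
$$\begin{pmatrix}1&e^{-\frac43\zeta^{3/2}}\\0&1\end{pmatrix},\qquad\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\begin{pmatrix}1&0\\ e^{\frac43\zeta^{3/2}}&1\end{pmatrix}.$$
As $\zeta\to\infty$, $\mathbf A=\mathbf A_\infty\big(I+\mathcal O(\zeta^{-3/2})\big)$ uniformly in $\arg\zeta$.

## References

1. M. J. Ablowitz, H. Segur, Asymptotic solutions of the Korteweg–de Vries equation, *Stud. Appl. Math.* **57** (1977) 13–44.
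2. R. Beals, P. Deift, C. Tomei, *Direct and Inverse Scattering on the Line*, AMS, 1988.
3. Yu. V. Brezhnev, Elliptic solitons and Gröbner bases, arXiv:nlin/0007028.
4. P. J. Caudrey, R. K. Dodd, J. D. Gibbon, A new hierarchy of Korteweg–de Vries equations, *Proc. R. Soc. Lond. A* **351** (1976) 407–422.
5. C. Charlier, J. Lenells, The "good" Boussinesq equation: a Riemann–Hilbert approach, *Indiana Univ. Math. J.* **71** (2022) 1505–1562.
6. C. Charlier, J. Lenells, D.-S. Wang, The "good" Boussinesq equation: long-time asymptotics, *Anal. PDE* **16** (2023) 1351–1388.
7. P. Deift, T. Kriecherbauer, K. T-R McLaughlin, S. Venakides, X. Zhou, Strong asymptotics of orthogonal polynomials with respect to exponential weights, *Comm. Pure Appl. Math.* **52** (1999) 1491–1552.
8. P. Deift, C. Tomei, E. Trubowitz, Inverse scattering and the Boussinesq equation, *Comm. Pure Appl. Math.* **35** (1982) 567–628.
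9. P. Deift, S. Venakides, X. Zhou, The collisionless shock region for the long-time behavior of solutions of the KdV equation, *Comm. Pure Appl. Math.* **47** (1994) 199–206.
10. P. Deift, X. Zhou, A steepest descent method for oscillatory Riemann–Hilbert problems. Asymptotics for the MKdV equation, *Ann. of Math.* **137** (1993) 295–368.
11. E. Fan, Z. Wang, Y. Zhang, Painlevé XXXIV and collisionless shock in the defocusing NLS equation with step-like initial data in the transition regions, arXiv:2606.26911.
12. Z.-K. Huang, S.-F. Tian, On the Cauchy problem for the Sawada–Kotera equation: soliton resolution conjecture, Painlevé transcendents and asymptotic stability, arXiv:2610.03097.
13. D. J. Kaup, On the inverse scattering problem for cubic eigenvalue problems of the class $\psi_{xxx}+6Q\psi_x+6R\psi=\lambda\psi$, *Stud. Appl. Math.* **62** (1980) 189–216.
14. K. Sawada, T. Kotera, A method for finding $N$-soliton solutions of the K.d.V. equation and K.d.V.-like equation, *Progr. Theoret. Phys.* **51** (1974) 1355–1367.
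15. D.-S. Wang, X. Zhu, Long-time asymptotics of the Sawada–Kotera equation on the line, arXiv:2504.17537.
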